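\documentclass[reqno, 12pt]{amsart}

\usepackage{amsthm, amsmath, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\lsm}{\lesssim}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\nms}[1]{\| #1 \|}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of fractal decoupling]{A short proof of decoupling for fractal subsets of the parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang, de Dios Pont, Greenfeld, Jamneshan, Li, and Madrid showed that $l^2L^p$ decoupling for a Cantor set in $[0,1]$ implies $l^2L^{3p}$ decoupling, with the same exponent, for the part of the parabola above it. We give a short self-contained proof. We fix one function, pick the interval on which it decouples worst, and show that this interval lies only boundedly many generations above the finest scale. This removes parabolic rescaling, bilinear decoupling constants, and the bootstrapping of exponents from the efficient congruencing argument. The proof also applies to sets that are not self-similar.
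\end{abstract}
\maketitle

\section{Introduction}
Let $q \geq 2$ be an integer and write $\delta(i) := q^{-i}$. Start from $P_0 := \{[0,1]\}$, and obtain $P_{i+1}$ by cutting each member of $P_i$ into $q$ closed intervals of equal length and keeping at least one of them. Let $C_i$ be the union of the members of $P_i$, let $N(i) := \# P_i$, and let $C := \bigcap_i C_i$. We regard the levels $C_i$ as part of the data of $C$. For $I \in P_i$, let $\ell_I$ be the left endpoint of $I$ and let $P_m(I)$ consist of the members of $P_{i+m}$ inside $I$. Thus $\# P_m(I) \leq q^m$.

Following \cite{CDGJLM}, we call $C$ a \emph{generalized Cantor set} if it is self-similar, in the sense that $P_m(I)$ is a translate of $|I| \cdot P_m$ for all $I$ and $m$ (see the proof of \cite[Lemma 2.1]{CDGJLM}). In that case $N(i) = \delta(i)^{-\dim(C)}$, where $\dim(C) = \log N(1)/\log q$. The basic examples are the sets of numbers whose base $q$ digits lie in a prescribed set.

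Above each interval $I$ we place the parallelogram
\[
\Om_I := \{\xi \in \R^2 : \xi_1 \in I,\ |\xi_2 - (2\ell_I + |I|)(\xi_1 - \ell_I) - \ell_I^2| \leq |I|^2\}.
\]
For a subset $S$ of $\R$ or $\R^2$, define $f_S$ by $\wh{f_S} = \wh{f}1_S$. We say that $v$ \emph{has spectrum in} $S$ if $\wh{v}$ is bounded and vanishes outside a compact subset of $S$. Such functions are continuous and lie in $L^r$ for $2 \leq r \leq \infty$, and spectra add when functions are multiplied. We write $\nms{\cdot}_r$ for the $L^r$ norm on $\R$ or $\R^2$. Subscripts on $\lsm$ list what the implied constant may depend on, and constants in $O(\cdot)$ are absolute.

\subsection{Decoupling on the line and on the parabola}
Let $D_r(\delta(n))$ be the least constant for which
\[
\nms{\sum_{J \in P_n} f_{\Om_J}}_r \leq D_r(\delta(n)) (\sum_{J \in P_n} \nms{f_{\Om_J}}_r^2)^{1/2}
\]
holds whenever $f$ is a Schwartz function with spectrum in $\bigcup_{J \in P_n}\Om_J$. Our goal is a simpler proof of the following theorem of Chang, de Dios Pont, Greenfeld, Jamneshan, Li, and Madrid.

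\begin{thm}[{\cite[Theorem 1.1]{CDGJLM}}]\label{main}
Let $2 \leq p < \infty$ and let $C$ be a generalized Cantor set. Let $\kappa_p(C)$ be the least exponent for which
\begin{equation}\label{input}
\nms{\sum_{J \in P_i} f_J}_p \lsm_{p, \vep, \dim(C), N(1)} N(i)^{\kappa_p(C) + \vep}(\sum_{J \in P_i}\nms{f_J}_p^2)^{1/2}
\end{equation}
holds for every $\vep > 0$, every $i$, and every Schwartz $f : \R \to \R$. Then for every $\vep > 0$ and every $n$,
\[
D_{3p}(\delta(n)) \lsm_{p, \vep, \dim(C), N(1)} N(n)^{\kappa_p(C) + \vep}.
\]
\end{thm}

We use self-similarity only to transfer \eqref{input} from $[0,1]$ to the other intervals of the construction. So it costs nothing to prove the following more general statement.

\begin{thm}\label{general}
Let $2 \leq p < \infty$, $\alpha \geq 0$, and $A \geq 1$, and let $C$ be as above, not necessarily self-similar. Suppose that for all $i, m \geq 0$ and $I \in P_i$,
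\begin{equation}\label{hyp}
\nms{\sum_{J \in P_m(I)} v_J}_p \leq Aq^{\alpha m}(\sum_{J \in P_m(I)}\nms{v_J}_p^2)^{1/2}
\end{equation}
whenever each $v_J$ has spectrum in the interior of $J$. Then for $0 < \vep \leq 1$ and every $n$,
\[
D_{3p}(\delta(n)) \leq (Aq)^{\exp(O(1/\vep))}\, q^{(\alpha + \vep)n}.
\]
\end{thm}

Both theorems are proven in Section \ref{sec_proof}, where the only inequalities used besides the hypothesis are those of H\"older and Minkowski. If $C = [0,1]$ and $p = 2$, then \eqref{hyp} holds with $A = 1$ and $\alpha = 0$ by Plancherel. Section \ref{sec_proof} therefore includes a complete proof of the $l^2L^6$ decoupling theorem of Bourgain and Demeter \cite{BD} for the parabola.

\begin{rem}
If \eqref{hyp} holds with $A = 1$ for $m = 1$ and all $I$, then by iteration it holds for all $m$. Thus Theorem \ref{general} allows the retained digits to change from one interval to the next, provided each choice decouples with constant $q^{\alpha}$.
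\end{rem}

\subsection{Comparison with earlier proofs}
The closest earlier work is the proof in \cite{CDGJLM}. It was inspired by work of Biggs \cite{biggs} on ellipsephic sets. It follows the translation of Wooley's efficient congruencing \cite{nested} into decoupling by Li \cite{li} and by Guo, Li, Yung, and Zorin-Kranich \cite{GLYZK}, as presented by Tao \cite{tao}. Demeter and Fu \cite[Section 2]{DF} point out that Theorem \ref{main} can also be obtained from the bilinear Kakeya bootstrapping of \cite{BD}. For $L^6$ estimates on the parabola there are also the high-low method \cite{GMW, DFGGL, LY, du}, which gives much better dependence on the scale, and the interlacing method \cite{CDW}. We know of no version of either that gives Theorem \ref{main} for $p > 2$.

We keep three ideas from \cite{nested, li, GLYZK, CDGJLM} and claim no novelty for them. In a product $FG^2$, the factor $F$ can be decoupled by projecting along the tangent direction of $G$. Cauchy-Schwarz exchanges the roles of $F$ and $G$. The square root lost in this exchange is repaid by doubling the number of generations. Splitting a square into near and far pairs is also standard, see \cite{TVV, BG}, and normalizing each piece by its own $l^2$ mass appears for example in \cite{nested, LY}.

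The simplification comes from two changes. First, we never compare decoupling constants at different scales. We fix one function and normalize its pieces by the worst ratio that occurs among them. Every piece then has norm at most $1$ by definition, which is the information that parabolic rescaling and the optimal exponent supply in the earlier proofs. Second, we measure the separation of two intervals in units of their own length, and refine them by only as many generations as that separation allows. The geometry then reduces to the single identity \eqref{identity}, and there is no transversality loss to carry through the iteration. The table records what happens to each part of the earlier proof.

\vspace{0.1in}
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}
\hline
In \cite[Section 2]{CDGJLM} & Here\\
\hline
Parabolic rescaling and almost multiplicativity & not used\\
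Bilinear constants $M_p(j, k, i_1, i_2)$ & not used\\
Least exponent $\lambda$, its improvement, passage to all scales & not used\\
$L^p$ boundedness of the Hilbert transform & not used\\
Key estimate, with loss $\delta(k)^{-O(1)}$ & Lemmas \ref{strips} and \ref{key}, no such loss\\
H\"older step and iteration & Lemma \ref{decay}\\
Bilinear reduction & one expansion of a square\\
\hline
\end{tabular}
\end{center}
\vspace{0.1in}

The proofs for the full parabola in \cite{li, GLYZK, tao} also rely on parabolic rescaling, bilinear constants, and bootstrapping an exponent, so these steps are saved in that case too.

\section{Proof of Theorems \ref{main} and \ref{general}}\label{sec_proof}
Assume \eqref{hyp} and put $B := Aq^2$. Fix $0 < \vep \leq 1$, a level $n$, and a nonzero Schwartz function $f$ with spectrum in $\bigcup_{J \in P_n}\Om_J$. Until Theorem \ref{general} is proven, the letters $H$, $I$, $J$ denote members of $P_0 \cup \cdots \cup P_n$.

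\subsection{The extremal interval}
The \emph{height} of $I \in P_i$ is $h(I) := n - i$. Let
\[
F_I := \sum_{J \in P_n,\, J \subset I} f_{\Om_J}, \qquad
S_I := (\sum_{J \in P_n,\, J \subset I}\nms{f_{\Om_J}}_{3p}^2)^{1/2}, \qquad
R := \max_{I :\, S_I > 0}\frac{\nms{F_I}_{3p}}{q^{(\alpha + \vep)h(I)}S_I}.
\]
Intervals of height $0$ show that $R \geq 1$. Taking $I = [0,1]$, we see that Theorem \ref{general} will follow from the bound $R \leq (Aq)^{\exp(O(1/\vep))}$. Let $I_0$ attain the maximum. Since $F_{I_0}$ is a sum of at most $q^{h(I_0)}$ terms, the triangle inequality and Cauchy-Schwarz give
\begin{equation}\label{trivial}
R \leq q^{h(I_0)/2}.
\end{equation}
So it is enough to bound the height of $I_0$.

Let $w_I := Rq^{(\alpha + \vep)h(I)}S_I$ and write $F_I = w_Iu_I$, with $u_I := 0$ if $w_I = 0$. Directly from the definitions,
\begin{equation}\label{norm}
\nms{u_I}_{3p} \leq 1 \quad\text{for all } I, \qquad \nms{u_{I_0}}_{3p} = 1,
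\end{equation}
and for $0 \leq m \leq h(I)$,
\begin{equation}\label{split}
w_Iu_I = \sum_{J \in P_m(I)} w_Ju_J, \qquad \sum_{J \in P_m(I)} w_J^2 = q^{-2(\alpha + \vep)m}w_I^2.
\end{equation}
Finally, let
\[
T_a(\xi) := \xi_2 - 2a\xi_1 + a^2 = (\xi_2 - \xi_1^2) + (\xi_1 - a)^2
\]
be the vertical displacement of $\xi$ from the tangent to the parabola at $(a, a^2)$. The central line of $\Om_J$ is the chord of the parabola over $J$, so $|\xi_2 - \xi_1^2| \leq \frac{5}{4}|J|^2$ on $\Om_J$. Hence whenever $H \subset I$,
\begin{equation}\label{spec}
u_H \text{ has spectrum in } \{\xi : \xi_1 \in H,\ |T_{\ell_I}(\xi)| \leq 3|I|^2\}.
\end{equation}

\subsection{The key estimate}
We first restate \eqref{hyp} for slightly widened parallel strips in the plane.

\begin{lemma}[Decoupling for strips]\label{strips}
Let $0 \leq m \leq h(I)$ and let $\Lambda : \R^2 \to \R$ be affine and nonconstant. Suppose that for each $J \in P_m(I)$ the function $g_J$ has spectrum in the strip $\{\zeta : |\Lambda(\zeta) - \ell_J| \leq 6|J|\}$. Then
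\[
\nms{\sum_{J \in P_m(I)} g_J}_p \leq Bq^{\alpha m}(\sum_{J \in P_m(I)}\nms{g_J}_p^2)^{1/2}.
\]
\end{lemma}
\begin{proof}
If $m \leq 4$, there are at most $q^4$ terms and Cauchy-Schwarz suffices. Otherwise let $J^* \in P_{m-4}(I)$ be the interval containing $J$, and sort the $J$ into at most $q^4$ classes according to the value of $\ell_J - \ell_{J^*}$. By the triangle inequality and Cauchy-Schwarz, it is enough to prove the estimate for one class with constant $Aq^{\alpha m}$.

Within a class, the map $J \mapsto J^*$ is injective and a single translation takes every $\ell_J$ to the center of $J^*$. Since $|J^*| \geq 16|J|$, after adding a constant to $\Lambda$ we may assume that $\Lambda$ maps the strip of $J$ into the interior of $J^*$. A modulation and a linear change of variables multiply all the norms by a common factor, so we may also assume that $\Lambda(\zeta) = \zeta_2$. Then for each $x_1$, the function $g_J(x_1, \cdot)$ has spectrum in the interior of $J^*$. Apply \eqref{hyp} for $P_{m-4}(I)$ to these functions, take the $L^p$ norm in $x_1$, and use Minkowski's inequality in $L^{p/2}$.
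\end{proof}

We call $I$ and $I'$ \emph{$m$-separated} if $|I| = |I'|$ and $\dist(I, I') \geq q^m|I|$.

\begin{lemma}[Key estimate]\label{key}
Let $I$ and $I'$ be $m$-separated with $1 \leq m \leq h(I)$, and let $H \subset I'$. Then there is a $J \in P_m(I)$ such that
\[
\nms{u_Iu_H^2}_p \leq Bq^{-\vep m}\nms{u_Ju_H^2}_p.
\]
\end{lemma}
\begin{proof}
We may assume $w_I > 0$. Let $a := \ell_I$, $b := \ell_{I'}$, and $J \in P_m(I)$. By \eqref{spec}, every point in the Fourier support of $u_Ju_H^2$ has the form $\zeta = \xi + \eta + \eta'$, where $\xi_1 \in J$ and each of $|T_a(\xi)|$, $|T_b(\eta)|$, $|T_b(\eta')|$ is at most $3|I|^2$. Expanding $T_a$ and $T_b$ shows that
\begin{equation}\label{identity}
\Lambda(\zeta) := \frac{\zeta_2 - 2b\zeta_1 + a^2 + 2b^2}{2(a - b)} = \xi_1 + \frac{T_a(\xi) + T_b(\eta) + T_b(\eta')}{2(a - b)}.
\end{equation}
Since $|a - b| \geq q^m|I|$, the last fraction has absolute value at most $\frac{9}{2}q^{-m}|I| = \frac{9}{2}|J|$. Therefore $|\Lambda(\zeta) - \ell_J| \leq 6|J|$. The function $\Lambda$ does not depend on $J$, so Lemma \ref{strips} and \eqref{split} give
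\[
w_I\nms{u_Iu_H^2}_p \leq Bq^{\alpha m}(\sum_{J \in P_m(I)} w_J^2\nms{u_Ju_H^2}_p^2)^{1/2} \leq Bq^{-\vep m}w_I\max_{J \in P_m(I)}\nms{u_Ju_H^2}_p. \qedhere
\]
\end{proof}

\subsection{The iteration}
Refining both members of an $m$-separated pair by $m$ generations produces a $2m$-separated pair. Repeating this shows that separated pieces of large height have a small product.

\begin{lemma}[Decay]\label{decay}
Let $m \geq 1$ and $k \geq 0$. If $I$ and $I'$ are $m$-separated and $h(I) \geq (2^k - 1)m$, then
\[
\nms{u_Iu_{I'}^2}_p \leq B^3q^{-3\vep km/2}.
\]
\end{lemma}
\begin{proof}
We induct on $k$, for all $m$ at once. The case $k = 0$ follows from H\"older and \eqref{norm}. Let $k \geq 1$ and $\theta := Bq^{-\vep m}$. There are $J \in P_m(I)$ and $J' \in P_m(I')$ with
\[
\nms{u_Iu_{I'}^2}_p \leq \theta\nms{u_Ju_{I'}^2}_p \leq \theta\nms{u_{I'}u_J^2}_p^{1/2} \leq \theta^{3/2}\nms{u_{J'}u_J^2}_p^{1/2}.
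\]
The first step is Lemma \ref{key} with $H = I'$. The second follows from \eqref{norm} and H\"older applied to $(u_Ju_{I'}^2)^2 = (u_{I'}u_J^2)\cdot u_{I'}^3$. The third is Lemma \ref{key} for the pair $(I', I)$ with $H = J$.

The intervals $J'$ and $J$ are $2m$-separated and have height $h(I) - m \geq (2^{k-1} - 1)2m$. By induction, the right hand side is at most $\theta^{3/2}(B^3q^{-3\vep(k-1)m})^{1/2} = B^3q^{-3\vep km/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $k := \lceil 3/\vep \rceil$ and let $L$ be the least integer with $q^L \geq \max(2^{1/\vep}, 5B^2)$. We claim that $h(I_0) < (2^k + 1)L$. Since $q^L \leq (Aq)^{8/\vep}$, the claim and \eqref{trivial} give $R \leq (Aq)^{\exp(O(1/\vep))}$, as required.

Suppose the claim fails. Multiply $f$ by a constant so that $w_{I_0} = 1$. Then by \eqref{norm},
\[
1 = \nms{F_{I_0}^2}_{3p/2} \leq \sum_{I, I' \in P_L(I_0)}\nms{F_IF_{I'}}_{3p/2}.
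\]
Each $I$ meets at most three of the $I'$. By H\"older, \eqref{norm}, and \eqref{split}, the pairs that meet contribute at most
\[
\sum_{I \cap I' \neq \emptyset} w_Iw_{I'} \leq 3\sum_{I \in P_L(I_0)} w_I^2 \leq 3q^{-2\vep L} \leq \frac{3}{4}.
\]
Every other pair has $\dist(I, I') \geq |I|$. For such a pair, expand $F_IF_{I'}$ into the terms $w_Jw_{J'}u_Ju_{J'}$ with $J \in P_L(I)$ and $J' \in P_L(I')$. These $J$ and $J'$ are $L$-separated and have height $h(I_0) - 2L \geq (2^k - 1)L$. By H\"older and Lemma \ref{decay},
\[
\nms{u_Ju_{J'}}_{3p/2} \leq \nms{u_Ju_{J'}^2}_p^{1/3}\nms{u_{J'}u_J^2}_p^{1/3} \leq B^2q^{-\vep kL} \leq B^2q^{-3L}.
\]
By Cauchy-Schwarz and \eqref{split}, these pairs together contribute at most
\[
B^2q^{-3L}(\sum_{J \in P_{2L}(I_0)} w_J)^2 \leq B^2q^{-L} \leq \frac{1}{5}.
\]
This gives $1 \leq \frac{3}{4} + \frac{1}{5}$, which is false, and the claim follows.
\end{proof}

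\begin{proof}[Proof of Theorem \ref{main}]
If $N(1) = 1$ there is nothing to prove. Otherwise $d := \dim(C)$ lies in $(0, 1]$, and testing \eqref{input} on a single interval shows that $\kappa_p(C) \geq 0$. Let $0 < \vep \leq 1$ and let $A \geq 1$ be an admissible constant in \eqref{input}. We check \eqref{hyp} with $\alpha = d(\kappa_p(C) + \vep)$.

By self-similarity, a modulation and a dilation reduce this to the case $I = [0,1]$. By mollifying $\wh{v_J}$ and using dominated convergence, we may assume that each $\wh{v_J}$ is smooth. Then $f := 2\operatorname{Re}\sum_J v_J$ is a real Schwartz function with $f_J = v_J$, so \eqref{hyp} follows from \eqref{input}.

Theorem \ref{general}, with $d\vep$ in place of $\vep$, now gives
\begin{equation}\label{final}
D_{3p}(\delta(n)) \leq (Aq)^{\exp(O(\frac{1}{d\vep}))}N(n)^{\kappa_p(C) + 2\vep}.
\end{equation}
Since $q = N(1)^{1/d}$, the constant depends only on $p$, $\vep$, $\dim(C)$, and $N(1)$. Replacing $\vep$ by $\vep/2$ completes the proof.
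\end{proof}

Nothing is lost quantitatively. When $A$ does not depend on $C$, the dependence of \eqref{final} on $\dim(C)$ and $N(1)$ is the one recorded at the end of \cite[Section 2]{CDGJLM}. When $C = [0,1]$ and $p = q = 2$, taking $\vep$ to be a large multiple of $1/\log n$ in Theorem \ref{general} gives $D_6(2^{-n}) \leq \exp(O(n/\log n))$ for large $n$, which is the bound of \cite{li}.

\begin{thebibliography}{99}

\bibitem{biggs}
K. D. Biggs, \emph{Efficient congruencing in ellipsephic sets: the quadratic case}, Acta Arith. \textbf{200} (2021), 331--348.

\bibitem{BD}
J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. (2) \textbf{182} (2015), 351--389.

\bibitem{BG}
J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21} (2011), 1239--1295.

\bibitem{CDGJLM}
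A. Chang, J. de Dios Pont, R. Greenfeld, A. Jamneshan, Z. K. Li, and J. Madrid, \emph{Decoupling for fractal subsets of the parabola}, Math. Z. \textbf{301} (2022), 1851--1879, arXiv:2012.11458.

\bibitem{CDW}
A. Cushman, C. Demeter, and S. Wu, \emph{Near optimal three-fold additive energy bound for points on convex curves}, arXiv:2608.12316.

\bibitem{DF}
C. Demeter and Y. Fu, \emph{Decoupling for AD-regular sets on the parabola}, arXiv:2605.24109.

\bibitem{DFGGL}
Y. Deng, C. Fan, S. Guo, Z. Guo, and Y. Luo, \emph{Sharp Strichartz estimates on the one-dimensional torus}, arXiv:2609.18670.

\bibitem{du}
J. Du, \emph{Parabola decoupling inequalities with constant loss}, arXiv:2612.14426.

\bibitem{GLYZK}
S. Guo, Z. K. Li, P.-L. Yung, and P. Zorin-Kranich, \emph{A short proof of $\ell^2$ decoupling for the moment curve}, Amer. J. Math. \textbf{143} (2021), 1983--1998.

\bibitem{GMW}
L. Guth, D. Maldague, and H. Wang, \emph{Improved decoupling for the parabola}, J. Eur. Math. Soc. \textbf{26} (2024), 875--917.

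\bibitem{li}
Z. K. Li, \emph{An $l^2$ decoupling interpretation of efficient congruencing: the parabola}, Rev. Mat. Iberoam. \textbf{37} (2021), 1761--1802.

\bibitem{LY}
Z. K. Li and P.-L. Yung, \emph{An improved high-low method for the parabola}, arXiv:2609.33949.

\bibitem{tao}
T. Tao, \emph{247B, Notes 2: Decoupling theory}, lecture notes on the blog \emph{What's new}, 2020.

\bibitem{TVV}
T. Tao, A. Vargas, and L. Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. \textbf{11} (1998), 967--1000.

\bibitem{nested}
T. D. Wooley, \emph{Nested efficient congruencing and relatives of Vinogradov's mean value theorem}, Proc. Lond. Math. Soc. (3) \textbf{118} (2019), 942--1016.

\end{thebibliography}
\end{document}
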